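# A convergent variational descent for invariant tori without reducibility or uniform hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relax the Newton descent equation for invariant tori to an inequality, and prove that the resulting fictitious-time flow converges exponentially from guesses that are close to an analytic torus only in mean square. One algorithm serves Hamiltonian and dissipative systems in any dimension. For frequencies with subexponential small divisors, it converges to every torus without a zero normal Lyapunov exponent. It also converges to symplectic tori of arbitrary normal behavior, outside a parameter set of Hausdorff dimension zero.

## I. Introduction

Quasi-periodic invariant tori confine the motion in Hamiltonian systems. In dissipative systems, unstable tori help to organize high-dimensional chaos [1]. Someone searching for a torus rarely knows its stability type beforehand, so it is desirable to have one method that converges for all types.

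The standard methods with convergence proofs are each built for one type. The parameterization method treats Lagrangian tori [2], whiskered tori [3], normally hyperbolic tori [4] and elliptic tori [5]; see Ref. [6] for recent developments. These results also prove existence. They rely on a frame in which the linearized dynamics splits into a uniformly hyperbolic part and a part reducible to constant coefficients. Multiscale analysis avoids reducibility, but works near constant coefficients [7]. No such frame exists for a nonuniformly hyperbolic torus, the kind observed when invariant bundles collide [8].

Variational methods use no frame. Lan, Chandre and Cvitanović [9] introduced the Newton descent $dF/d\tau=-F$ for the invariance error $F$, and argued for global convergence from the monotone decay of $\|F\|$. Related least-squares methods are now used for steady, periodic and quasi-periodic solutions in fluids [10]. The decay law, however, presupposes that the descent equation can be solved. We know of no convergence theorem for these methods in the presence of small divisors.

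In this paper we show that the equation of Ref. [9] can have no solution arbitrarily close to a KAM circle of the standard map. We replace it by a relaxed flow, and prove convergence whenever the least singular value of the truncated linearization decays subexponentially. We then verify this condition for the usual nondegenerate tori, and for three classes for which we know of no earlier algorithm with a convergence proof:

- tori with no zero normal Lyapunov exponent, including nonuniformly hyperbolic ones;
- tori of symplectic maps with arbitrary normal dynamics, outside a zero-dimensional set of parameters in any monotone family;
- circles of three-dimensional volume-preserving maps, reducible or not, apart from an explicit resonance.

The relaxation is a continuous form of Hanke's Levenberg–Marquardt rule [11], and we use his monotonicity argument. It is known in inverse problems that Hölder stability gives convergence of such methods [12], and that it can be obtained from the linearization by interpolation [13]. Our main new step is to establish this stability for invariant tori without solving the linearized equation.

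In Sec. II we define the flow and prove convergence. Section III determines the tori to which the proof applies. Section IV treats discretization and restarts, and Sec. V gives examples. All results are analytical.

## II. Relaxed Newton descent for invariant tori

Let $f:\mathbb R^d\to\mathbb R^d$ be a $C^2$ map. Flows are included through their return maps. A guess torus is $x(s)=Ws+y(s)$, with $y$ periodic on $\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$. The fixed integer matrix $W$ records the winding in angle variables, if there are any, and $f(x+2\pi Wk)=f(x)+2\pi Wk$ for $k\in\mathbb Z^m$. We seek zeros $X=(y,\omega)$ of

$$F(X)(s)=x(s+\omega)-f(x(s)).\tag{1}$$

Variations of $X$ are written $w=(u,\nu)$. The shift $\omega$ may be free or prescribed. In the second case $\nu=0$ throughout.

Let $H_r$ be the real Hilbert space with norm

$$\|w\|_r^2=\sum_k|u_k|^2e^{2r|k|}+|\nu|^2,\qquad |k|=\max_j|k_j|,$$

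where the $u_k$ are Fourier coefficients. We write $\|\cdot\|$ for $\|\cdot\|_0$, $\langle a,b\rangle$ for the mean of $a^Tb$, and $|w|_1=\|u\|_{C^1}+|\nu|$. The truncation $P_N$ to degree $N$, that is to $|k|\le N$, satisfies for $r>0$

$$|P_Nw|_1\le CN^{1+m/2}\|w\|,\qquad |w-P_Nw|_1\le Ce^{-rN/2}\|w\|_r.\tag{2}$$

The symbol $e^{o(N)}$ denotes a factor bounded by $C_\varepsilon e^{\varepsilon N}$ for every $\varepsilon>0$, and $e^{-o(N)}$ the reciprocal of such a factor.

### A. The flow

The descent of Ref. [9] is

$$DF(X)\,\dot X=-F(X).\tag{3}$$

To fix the phase, we use the initial guess $x_0$ and its tangent matrix $v_0=\partial_sx_0$, and set

$$G(X)=\big(F(X),\ \langle v_0,x-x_0\rangle\big).$$

This is a $C^2$ map from $H_r$ to $L^2\times\mathbb R^m$. Fix $r>0$ and $0<\mu<1$. We select the smallest velocity, in the analytic norm, that obeys Newton's equation to relative accuracy $\mu$:

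$$\dot X=\operatorname{argmin}\big\{\|U\|_r:\ \|G(X)+DG(X)U\|\le\mu\|G(X)\|\big\}.\tag{4}$$

Zeros of $G$ are rest points. Call $X$ *regular* if some $U$ satisfies the constraint strictly. On the open set of regular points,

$$\dot X=-D^\dagger(DD^\dagger+\alpha)^{-1}G,\qquad \alpha\|(DD^\dagger+\alpha)^{-1}G\|=\mu\|G\|,$$

where $D=DG(X)$ and $D^\dagger$ is its adjoint with respect to $H_r$. By the spectral theorem, the left side of the second equation increases with $\alpha>0$, with positive derivative, from $\operatorname{dist}(G,\operatorname{ran}D)$ to $\|G\|$. Hence $\alpha$ and the vector field are $C^1$ functions of $X$, and the flow exists locally and is unique. The constraint gives

$$e^{-(1+\mu)\tau}\|F(X_0)\|\le\|G(X(\tau))\|\le e^{-(1-\mu)\tau}\|F(X_0)\|.\tag{5}$$

### B. Convergence

By a *torus* we mean a zero $X_*$ of $F$ such that $x_*$ is analytic, $v=\partial_sx_*$ has rank $m$, and $J(s)=Df(x_*(s))$ is invertible. Differentiating $F=0$ gives $J(s)v(s)=v(s+\omega)$. The linearization of $F$ at $X_*$ is

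$$(Lw)(s)=u(s+\omega)-J(s)u(s)+v(s+\omega)\nu.$$

It annihilates the phase shifts $(vc,0)$, $c\in\mathbb R^m$. Put

$$\sigma_N=\min\big\{\|Lw\|+|\langle v,u\rangle|:\ w=P_Nw,\ \|w\|=1\big\}.$$

We call the torus **resolvable** if $\sigma_N\ge e^{-o(N)}$. This is a condition of injectivity only. It does not require $Lw=g$ to be solvable.

**Theorem 1.** *Let $X_*$ be resolvable, with $\|X_*\|_r<M$, and let $1/2<\gamma<1$. There are $\delta,C>0$ with the following property. If $\|X_0\|_r\le M$ and $\|X_0-X_*\|\le\delta$, the flow (4) exists for all $\tau\ge0$, and for a translate $X_\varphi$, given by $x_*(s+\varphi)$,*

$$\|X(\tau)-X_\varphi\|_r\le2M,\qquad |X(\tau)-X_\varphi|_1\le C\big(e^{-(1-\mu)\tau}\|F(X_0)\|\big)^\gamma.\tag{6}$$

By interpolation, the convergence is exponential in every $H_{r'}$ with $r'<r$. The guess may even be discontinuous. One first projects it in $L^2$ onto the closed convex set $\|X\|_r\le M$, which does not increase its distance from $X_*$.

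**Lemma.** *There are $\rho\in(0,1)$ and $C$, common to all translates of $X_*$, such that the following holds. Suppose that $\|v_0-v\|\le\rho$ and $G(X_*)=0$, and put $D_*=DG(X_*)$. If $\|w\|_r\le2M$, then*

$$|w|_1\le C\|D_*w\|^\gamma.\tag{7}$$

*If also $|w|_1\le\rho$, then at $X=X_*+w$, for all $w'\in H_r$,*

$$\|(DG(X)-D_*)w'\|\le C|w|_1|w'|_1,\tag{8}$$

$$|w|_1\le C\|G(X)\|^\gamma,\qquad \|G(X)-DG(X)w\|\le C\|G(X)\|^{2\gamma}.\tag{9}$$

*Proof.* Let $\eta=\|D_*w\|$, which is bounded. Write $u=u^\perp+vc$ with $\langle v,u^\perp\rangle=0$, and put $w^\perp=(u^\perp,\nu)$. Then $Lw^\perp=Lw$, and $\|w^\perp\|_{r/2}\le C$ because $v\in H_{r/2}$. Thus $\sigma_N\|P_Nw^\perp\|\le\eta+Ce^{-rN/2}$, and (2) gives

$$|w^\perp|_1\le e^{o(N)}\big(\eta+e^{-rN/4}\big).$$

Take $N=\max\{1,\lceil(4/r)\log(1/\eta)\rceil\}$, or let $N\to\infty$ if $\eta=0$. This yields $|w^\perp|_1\le C\eta^\gamma$. For small $\rho$ the matrix $\langle v_0,v\rangle$ is uniformly invertible. The identity $\langle v_0,v\rangle c=\langle v_0,u\rangle-\langle v_0,u^\perp\rangle$ then gives $|c|\le C\eta^\gamma$, which proves (7).

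With $\omega$ the shift of $X_*$, the only nonzero component of $(DG(X)-D_*)w'$ is

$$u'(s+\omega+\nu)-u'(s+\omega)-[Df(x)-J]u'+[\partial_sx(s+\omega+\nu)-v(s+\omega)]\nu'.$$

This gives (8). Integrating along the segment from $X_*$ to $X$ bounds both $\|G-D_*w\|$ and $\|G-DG(X)w\|$ by $C|w|_1^2$. By (7),

$$|w|_1\le C\|G\|^\gamma+C|w|_1^{2\gamma}.$$

Since $2\gamma>1$, the last term can be absorbed when $\rho$ is small, and (9) follows. ∎

*Proof of Theorem 1.* By (2), $|X_0-X_*|_1\to0$ uniformly as $\delta\to0$. The implicit function theorem provides a small $\varphi$ with $\langle v_0,x_*(\cdot+\varphi)-x_0\rangle=0$. Rename this translate $X_*$. It still has norm less than $M$, and the Lemma applies. Decrease $\delta$ until $g_0=\|F(X_0)\|$ satisfies $Cg_0^\gamma\le\rho/2$ and $Cg_0^{2\gamma-1}\le\mu/2$. If $g_0=0$, then $X_0=X_*$ by (9), so assume $g_0>0$.

Put $w=X-X_*$. Suppose that $|w|_1<\rho$, $\|w\|_r<2M$ and $0<\|G\|\le g_0$, as is true initially. By (9), the velocity $-w$ satisfies the constraint in (4) strictly, so $X$ is regular. Since $\dot X$ is the element of least norm in a convex set containing $-w$, we have $\langle\dot X,-w-\dot X\rangle_r\ge0$. That is,

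$$\langle\dot X,w\rangle_r\le-\|\dot X\|_r^2.\tag{10}$$

Therefore $\|w\|_r$ does not increase, and $\|\dot X\|_r\le2M$. Equations (5) and (9) give (6), and in particular $|w|_1\le\rho/2$.

At any finite time the bounded speed gives a limit in $H_r$. This limit satisfies the same strict bounds, and $G\ne0$ there by (5). It is therefore regular, and the solution continues. ∎

The proof also covers the preconditioned adjoint descent $\dot X=-\|G\|^2D^\dagger G/\|D^\dagger G\|_r^2$, which needs no linear solves. Indeed, (9) gives $\langle D^\dagger G,w\rangle_r\ge\|G\|^2/2$. So $\|w\|_r$ decreases, the speed is at most $4M$, and $\|G\|=e^{-\tau}g_0$ exactly.

## III. Resolvable tori

We now assume that the small divisors are subexponential:

$$|e^{ik\cdot\omega}-1|\ge e^{-o(|k|)},\qquad k\ne0.\tag{11}$$

This is weaker than the Diophantine and Brjuno conditions.

**Theorem 2.** *Let $X_*$ be a torus whose shift satisfies (11).*

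**(a)** *Let $V(s)$ be a real analytic periodic $d\times n$ matrix of rank $n$, whose first $m$ columns are $v$, with $J(s)V(s)=V(s+\omega)\Lambda$ for a constant matrix $\Lambda$. Suppose that*

- *(i) $\|(e^{ik\cdot\omega}-\Lambda)^{-1}\|\le e^{o(|k|)}$ for $k\neq0$;*
- *(ii) $(1-\Lambda)c+(\nu,0)=0$ implies $\nu=0$ and $c\in\mathbb R^m\times\{0\}$;*
- *(iii) the cocycle induced by $J$ on $\mathbb R^d/\operatorname{ran}V$ has no zero Lyapunov exponent.*

*Then $X_*$ is resolvable. In particular, every torus with no zero normal Lyapunov exponent is resolvable.*

**(b)** *Let the maps $f_t$, with $t$ in a compact interval, preserve a constant symplectic form $\Omega$ and share the torus $X_*$, with prescribed shift. Let $J_t(s)$ have two $t$-derivatives, continuous in $(t,s)$. Suppose that the family is monotone, meaning that the symmetric matrix $Q_t=J_t^T\Omega\,\partial_tJ_t$ is positive definite on $v(s)^\perp$. Then $X_*$ is resolvable for all $t$ outside a set of Hausdorff dimension zero.*

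**(c)** *Let $d=3$, $m=1$ and $\det J=1$. Let $B(s)\in SL(2,\mathbb R)$ be the normal cocycle in an analytic frame $(v,n_1,n_2)$ of determinant one. If $X_*$ is not resolvable, then $B$ has zero Lyapunov exponent and is homotopic to a constant, and its fibered rotation number $\vartheta$ violates*

$$|e^{ik\omega}-e^{i\vartheta}|\ge e^{-o(|k|)},\qquad k\in\mathbb Z.\tag{12}$$

Here $\vartheta$ is the mean angle through which $B$ turns vectors [14].

The choice $V=v$, $\Lambda=1$ always satisfies (i) and (ii), which gives the last claim of (a). Lagrangian and whiskered tori with nondegenerate twist correspond to $n=2m$ and a prescribed shift; see Sec. V C. Reducible elliptic tori correspond to $n=d$. For them (i) is a weak first Melnikov condition, and no second Melnikov condition appears.

Part (b) assumes nothing about the normal dynamics. Every embedded torus of a symplectic map lies in such a family. Take $f_t=f\circ\Phi^t$, where $\Phi^t$ is the flow of $\Omega^{-1}\nabla\mathcal H$ and $\mathcal H$ is half the squared distance to the torus, cut off away from it. Then $Q_t$ is the orthogonal projection onto $v^\perp$.

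### A. Reduction to the normal component

Let $w=P_Nw$ and $\|w\|=1$. For an analytic matrix $a(s)$ there is $\kappa>0$ with

$$\|(1-P_{2N})(au)\|\le\sup|(1-P_N)a|\le Ce^{-\kappa N}.\tag{13}$$

Choose one $\kappa$ for the finitely many such matrices used below, and put

$$\eta=\|Lw\|+|\langle v,u\rangle|+e^{-\kappa N}.$$

Since $\sigma_N$ is nonincreasing, resolvability is equivalent to a bound $\eta\ge e^{-o(N)}$, uniform in $w$.

Let $V$ and $\Lambda$ satisfy (i) and (ii), and let $\Pi(s)$ be the orthogonal projection onto $(\operatorname{ran}V(s))^\perp$. Write $u=z+V\xi$ with $z=\Pi u$. We claim that

$$1\le e^{o(N)}(\eta+\|z\|).\tag{14}$$

Applying the left inverse of $V(s+\omega)$ to $Lw$ gives

$$\|\xi(\cdot+\omega)-\Lambda\xi+(\nu,0)\|\le C(\eta+\|z\|).$$

Condition (i) bounds the modes of $\xi$ with $0<|k|\le2N$, and (13) bounds the higher ones. For the zero mode, (ii) bounds $|\nu|$ and the distance of $\xi_0$ from $\mathbb R^m\times\{0\}$. Hence, for some $c\in\mathbb R^m$,

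$$|\nu|+\|u-vc\|\le e^{o(N)}(\eta+\|z\|).$$

Since $|\langle v,u\rangle|\le\eta$, the same bound holds for $|c|$. This proves (14).

### B. Nonzero exponents: proof of (a)

Nonuniform hyperbolicity controls $z$ on most of the torus. Analyticity will extend this control to the rest.

The quotient cocycle is $B(s)=\Pi(s+\omega)J(s)$, acting on $\operatorname{ran}\Pi(s)$. The function

$$h(s)=z(s)-B(s-\omega)z(s-\omega)=\Pi(s)(Lw)(s-\omega)$$

has $\|h\|\le\eta$. Write $B^j(s)$ for the iterates of the cocycle. By (iii) and the Oseledets–Pesin theorem [15], there are a number $\chi>0$, complementary measurable invariant projections $\Pi^{\rm s}$ and $\Pi^{\rm u}$, and a finite measurable function $R$ such that, almost everywhere and for $j\ge0$,

$$|B^j(s)\Pi^{\rm s}(s)|,\ |B^{-j}(s)\Pi^{\rm u}(s)|\le R(s)e^{-2\chi j},\qquad R(s\pm j\omega)\le R(s)e^{\chi j}.$$

Iterate the equation for $z$ from the past on the stable part, and from the future on the unstable part. The boundary terms vanish in the limit because $z$ is bounded. Thus

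$$z(s)=\sum_{j\ge0}(B^j\Pi^{\rm s}h)(s-j\omega)-\sum_{j\ge1}(B^{-j}\Pi^{\rm u}h)(s+j\omega),$$

and so

$$|z(s)|\le R(s)\sum_{j\in\mathbb Z}e^{-\chi|j|}|h(s+j\omega)|.$$

The last sum has $L^2$ norm at most $C\eta$.

Fix $0<\varepsilon\le1/4$. The finiteness of $R$, Chebyshev's inequality and (13) show that $|P_{2N}z|\le C_\varepsilon\eta$ outside a set of normalized measure $\varepsilon^m$. The constant is independent of $N$ and $w$.

We now use the trigonometric Remez inequality [16]. If a real trigonometric polynomial of degree $N$ in one variable is bounded by $1$ outside a set of normalized measure $\varepsilon\le1/4$, then it is bounded everywhere by $e^{c\varepsilon N}$, where $c$ is an absolute constant.

In $m$ variables, an exceptional set of measure $\varepsilon^m$ gives the bound $e^{cm\varepsilon N}$. Indeed, the circles in the $s_1$ direction that meet this set in measure greater than $\varepsilon$ form a set of measure at most $\varepsilon^{m-1}$. Apply the inequality on the other circles, then fix $s_1$ and use induction.

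Applying this to each component of $P_{2N}z$ gives $\|z\|\le C_\varepsilon e^{2cm\varepsilon N}\eta$. As $\varepsilon$ is arbitrary, $\|z\|\le e^{o(N)}\eta$, and (14) completes the proof. ∎

### C. Symplectic families: proof of (b)

Monotone families of cocycles [17] behave like self-adjoint eigenvalue problems. Approximate solutions for different $t$ are nearly orthogonal, so they can be counted.

Fix $\varepsilon>0$, and call $t$ *bad at degree $N$* if $\sigma_N(t)<e^{-\varepsilon N}$. For each bad $t$ choose a minimizer $u_t$, and put $z_t=\Pi u_t$ with $V=v$. By (14), $\|z_t\|\ge e^{-o(N)}$ for large $N$, uniformly in $t$. All the $z_t$ lie in one linear space, of dimension at most $D_N=d(2N+1)^m$.

Divide the parameter range into $O(D_N^2)$ intervals of length at most $D_N^{-2}$. Let $t,t'$ be bad points of one such interval, with center $t_0$. In the identity

$$\langle u_{t'}(\cdot+\omega),\Omega u_t(\cdot+\omega)\rangle=\langle u_{t'},\Omega u_t\rangle$$

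substitute $u_t(\cdot+\omega)=J_tu_t+O(e^{-\varepsilon N})$, and likewise for $t'$. The result is

$$\langle u_{t'},Au_t\rangle=O(e^{-\varepsilon N}),\qquad A=J_{t'}^T\Omega J_t-\Omega.$$

By symplecticity,

$$A=J_{t'}^T\Omega(J_t-J_{t'})=(J_{t'}-J_t)^T\Omega J_t.$$

Since $J_tv$ does not depend on $t$, we have $Av=0$ and $v^TA=0$. Both $u$'s may therefore be replaced by $z$'s. Moreover, $A=(t-t')\big(Q_{t_0}+O(D_N^{-2})\big)$. Consequently, if $|t-t'|\ge e^{-\varepsilon N/2}$,

$$|\langle z_{t'},Q_{t_0}z_t\rangle|\le\big(CD_N^{-2}+e^{-\varepsilon N/2+o(N)}\big)\|z_t\|\,\|z_{t'}\|.$$

On normal vector fields, $Q_{t_0}$ defines an inner product uniformly equivalent to that of $L^2$. After normalization in this inner product, the $z$'s have mutual products less than $1/D_N$ in modulus when $N$ is large. Any $D_N+1$ of them would have a strictly diagonally dominant Gram matrix. They would then be linearly independent, which is impossible.

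So each interval contains at most $D_N$ bad points that are mutually $e^{-\varepsilon N/2}$-separated. The bad set is thus covered by $O(D_N^3)$ intervals of length $2e^{-\varepsilon N/2}$.

The sum $\sum_ND_N^3e^{-a\varepsilon N/2}$ converges for every $a>0$. Hence the parameters that are bad for infinitely many $N$ form a set of Hausdorff dimension zero. The union of these sets over $\varepsilon=1,\frac12,\frac13,\dots$ contains every nonresolvable parameter. ∎

### D. Circles in three dimensions: proof of (c)

We adapt an interpolation argument used for Schrödinger cocycles by Avila and Jitomirskaya [18].

Suppose that the circle is not resolvable. By (a) the exponent of $B$ vanishes, and unique ergodicity then gives $\sup_s|B^j(s)|\le e^{o(j)}$ [19]. For some $\varepsilon>0$ and arbitrarily large $N$, there is a $w$ with $\eta\le e^{-2\varepsilon N}$.

Let $\zeta(s)\in\mathbb R^2$ be the truncation to degree $2N$ of the coordinates of $u$ along $n_1,n_2$. By (13) and (14), $\|\zeta\|\ge e^{-o(N)}$. The defect $\zeta(\cdot+\omega)-B\zeta$ has $L^2$ norm $O(e^{-2\varepsilon N})$ and a Lipschitz constant polynomial in $N$. Its supremum is therefore at most $e^{-\varepsilon N}$ for large $N$. It follows that, for every $s$,

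$$|\zeta(s+j\omega)|\le e^{o(N)}\big(|\zeta(s)|+e^{-\varepsilon N}\big),\qquad0\le j\le4N.\tag{15}$$

Lagrange interpolation at these $4N+1$ points has basis polynomials of size $e^{o(N)}$. For their numerators this follows from equidistribution, since $\log|1-e^{is}|$ is upper semicontinuous and has mean zero. Their denominators have modulus $|\pi_j\pi_{4N-j}|$, where $\pi_j=\prod_{l=1}^j(1-e^{il\omega})$. The power series identity [20]

$$\sum_{j\ge0}\frac{Z^j}{\pi_j}=\exp\sum_{l\ge1}\frac{Z^l}{l(1-e^{il\omega})}$$

and (11) show that $|\pi_j|\ge e^{-o(j)}$. Thus the right side of (15) also bounds $\sup|\zeta|$, and so $\min|\zeta|\ge e^{-o(N)}$.

In particular $\zeta$ has a winding number $k$, with $|k|\le2N$. Let $\zeta^\perp$ be $\zeta$ turned through a right angle. In the unimodular frame $(\zeta,\zeta^\perp/|\zeta|^2)$, the cocycle is unipotent upper triangular up to $O(e^{-\varepsilon N+o(N)})$, and its upper right entry is at most $e^{o(N)}$. Rescaling the frame by $\operatorname{diag}(e^{\varepsilon N/4},e^{-\varepsilon N/4})$ makes the cocycle $1+O(e^{-\varepsilon N/3})$.

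Hence $B$ is homotopic to a constant, and $\vartheta-k\omega=O(e^{-\varepsilon N/3})$ modulo $2\pi$. Since $N$ is arbitrarily large and $|k|\le2N$, condition (12) fails. ∎

## IV. Numerical implementation

### A. Finite steps with finitely many modes

Fix $0<\beta<1$, and put $g_j=\|G(X_j)\|$ and $N_j=\lceil(2/r)\log(1/g_j)\rceil$. While $g_j>0$, define $X_{j+1}=X_j+U_j$, where

$$U_j=\operatorname{argmin}\big\{\|U\|_r:\ U=P_{N_j}U,\ \|G(X_j)+DG(X_j)U\|\le g_j^{1+\beta}\big\}.\tag{16}$$

**Theorem 3.** *Assume the hypotheses of Theorem 1, with $2\gamma>1+\beta$ and $\delta$ small enough. Then every step is defined, $g_{j+1}\le3g_j^{1+\beta}$, and $|X_j-X_\varphi|_1\le Cg_j^\gamma$.*

A residual $\Delta$ is thus reached in $O(\log\log\Delta^{-1})$ least-squares steps, each with $O(\log^m\Delta^{-1})$ unknowns. The order of convergence can be taken arbitrarily close to two.

*Proof.* Put $w=X_j-X_\varphi$ and $g=g_j$, and suppose inductively that $\|w\|_r\le2M$ and $|w|_1\le\rho$. By (9) and the choice of $N_j$,

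$$\|G-DG\,P_{N_j}w\|\le Cg^{2\gamma}+Cg^2\le g^{1+\beta}.$$

So $-P_{N_j}w$ is admissible in (16). As in (10), $\langle U_j,w\rangle_r\le-\|U_j\|_r^2$. Hence $w^+=w+U_j$ satisfies $\|w^+\|_r\le2M$.

Next, $\|DG\,w^+\|\le\|DG\,w-G\|+\|G+DG\,U_j\|\le2g^{1+\beta}$. By (8) and (9),

$$\|D_*w^+\|\le2g^{1+\beta}+Cg^\gamma|w^+|_1.$$

Insert this in (7). According to which term dominates, $|w^+|_1$ is bounded by $Cg^{\gamma(1+\beta)}$ or by $Cg^{\gamma^2/(1-\gamma)}$. Both exponents exceed $\gamma$, so $|w^+|_1\le g^\gamma\le\rho$ for small $g$. Finally,

$$g_{j+1}\le\|D_*w^+\|+C|w^+|_1^2\le3g^{1+\beta}\le g.$$

This closes the induction, and (9) gives the error bound. ∎

### B. Search without a good guess

In Ref. [9] a failed search is restarted from a new guess. For the relaxed flow this procedure can be justified. A similar use of compactness occurs in inverse problems [21].

Fix $\ell>0$, and let $\mathcal D$ be the set of $X$ with $\|X\|_r\le3M$ and $|\partial_sx(s)c|\ge\ell|c|$ for all $s$ and $c$. Take successive guesses from any sequence that is dense in the ball $\|X\|_r\le M$. Abandon a trial when it is outside $\mathcal D$, or when the flow cannot be started or continued.

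**Corollary.** *If there is a resolvable torus with $\|X_*\|_r<M$ and $|v(s)c|\ge2\ell|c|$, then only finitely many trials are abandoned. A trial that is never abandoned has exponentially decaying cost, and converges in $C^1$ to the set of zeros of $F$ in $\mathcal D$. If that set is empty, the durations of all trials have a common finite bound.*

*Proof.* Some guess in the sequence is so close to $X_*$ that, by (6), its trial never leaves $\mathcal D$. The other claims follow from (5), because $\mathcal D$ is compact in the norm $|\cdot|_1$ and $F$ is continuous on it. ∎

## V. Examples

### A. The standard map

We first show that the relaxation is needed. Consider the map $(q,p)\mapsto(q+p+K\sin q,\ p+K\sin q)$ with $K\ne0$. In this subsection a prime denotes $\partial_s$.

**Proposition.** *Let $(q_*,p_*)$ be an analytic invariant circle, with $q_*-s$ periodic, $q_*'>0$ and $\omega/2\pi$ irrational. For small $r$ there are guesses arbitrarily close to it in $H_r$ at which Eq. (3), with prescribed shift, has no square-integrable solution $\dot X$.*

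*Proof.* Write $\nabla^2a=a(\cdot+\omega)-2a+a(\cdot-\omega)$. For a guess with $p=q-q(\cdot-\omega)$, both components of $F$ equal $E=\nabla^2q-K\sin q$. Eliminating $\dot p$ from (3) gives

$$H_q\dot q=-E,\qquad H_q=\nabla^2-K\cos q.$$

As $H_q$ is self-adjoint, it suffices to find $\psi$ with $H_q\psi=0$ and $\langle\psi,E\rangle\ne0$.

Put $H=H_{q_*}$ and $b=Kq_*'\sin q_*$. The function $b$ has exactly two zeros $s_0,s_1$, both simple. Let $\phi$ be analytic and periodic, with double zeros at the points $s_i$ and $s_i\pm\omega$. Put $\psi_\epsilon=q_*'+\epsilon\phi$. Since $Hq_*'=0$, the equation $H_q\psi_\epsilon=0$ reads

$$K(\cos q-\cos q_*)=\epsilon H\phi/\psi_\epsilon.$$

Substitute $q=q_*+Y\sin q_*$ and divide by $K\sin^2q_*$. The left side becomes $-Y+O(Y^2)$, and both sides remain analytic. The implicit function theorem gives an analytic solution

$$q_\epsilon=q_*+\epsilon a+O(\epsilon^2),\qquad a=-H\phi/b.$$

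Every guess satisfies $\langle q',E\rangle=0$. Also $\langle\phi,Ha\rangle=-\langle a,ba\rangle$, and integration by parts gives $\langle a',Ha\rangle=-\frac12\langle a,ba\rangle$. Therefore

$$\langle\psi_\epsilon,E\rangle=\langle\psi_\epsilon-q_\epsilon',E\rangle=\epsilon^2\langle\phi-a',Ha\rangle+O(\epsilon^3)=-\frac{\epsilon^2}{2}I(\phi)+O(\epsilon^3),$$

where $I(\phi)$ is the mean of $(H\phi)^2/b$.

It remains to make $I(\phi)\neq0$. For a smooth bump $\phi$ on a short interval that avoids the prescribed zeros, $I(\phi)$ is the mean of $\phi^2\Theta$, where

$$\Theta(s)=\frac1{b(s-\omega)}+\frac{(2+K\cos q_*(s))^2}{b(s)}+\frac1{b(s+\omega)}.$$

By irrationality, at least one of the poles $s_i+\omega$ of the first term is not a pole of the other two. Hence $\Theta\not\equiv0$, and some bump has $I\ne0$.

Write this bump as $\phi_1\prod_c(1-\cos(s-c))$, with $c$ running over the prescribed zeros, and approximate $\phi_1$ in $C^2$ by trigonometric polynomials. The functional $I$ is continuous under this approximation, so an analytic $\phi$ with $I(\phi)\ne0$ exists. ∎

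If (11) holds, the relaxed flow converges from these same guesses, by Sec. V C below.

### B. A circle without Floquet form

Consider the volume-preserving map

$$(\theta,y_1,y_2)\mapsto\big(\theta+\omega,\ (\mathcal E-2\lambda\cos\theta)y_1-y_2+g(\theta,y_1),\ y_1\big),$$

with $g=O(y_1^2)$ of class $C^2$ and $\omega$ satisfying (11). The circle $y_1=y_2=0$ carries the almost Mathieu cocycle.

For $\lambda>1$ the Lyapunov exponent is at least $\log\lambda$ [14]. By Theorem 2(a), the circle is resolvable for every $\mathcal E$. When $\mathcal E$ lies in the spectrum of the almost Mathieu operator, the cocycle is not uniformly hyperbolic [22], and having a positive exponent it is not reducible either. The hypotheses of Refs. [2–7] then fail.

For any $\lambda$, including the critical value $\lambda=1$, Theorem 2(c) covers every $\mathcal E$ whose rotation number satisfies (12).

### C. Coupled standard maps

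Let $(q,p)\mapsto(q+p+\nabla\mathcal V(q),\ p+\nabla\mathcal V(q))$, with $\mathcal V$ analytic on $\mathbb T^m$. Consider a torus with prescribed shift satisfying (11), for which $q_*$ is a diffeomorphism and $q_*-s$ is periodic. Choose the phase so that $q_*(0)=0$. We show that the torus is resolvable at any coupling strength, and we construct guesses that converge to it.

The torus is Lagrangian [2], so it is a graph $p=\nabla S(q)$, with $S$ linear plus periodic. The induced diffeomorphism $T(q)=q+\nabla S+\nabla\mathcal V$ has a symmetric invertible derivative. This derivative is positive definite at a minimum of the periodic part of $S+\mathcal V$, and hence everywhere. Direct multiplication, using $p_*=q_*-q_*(\cdot-\omega)$, gives

$$JV_0=V_0(\cdot+\omega)\begin{pmatrix}1&\Gamma\\0&1\end{pmatrix},\qquad V_0=\begin{pmatrix}Dq_*&0\\Dp_*&Dq_*^{-T}\end{pmatrix},$$

where $\Gamma=Dq_*^{-1}\,DT^{-1}\,Dq_*^{-T}$ is positive definite.

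By (11), the equation $Y(\cdot+\omega)-Y=\Gamma-\bar\Gamma$ has an analytic solution, where $\bar\Gamma$ is the mean of $\Gamma$. The frame $V=V_0\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$ then has $\Lambda=\left(\begin{smallmatrix}1&\bar\Gamma\\0&1\end{smallmatrix}\right)$. Since $\bar\Gamma$ is invertible, Theorem 2(a) applies.

For the guesses we use the minimizing property of Lagrangian graphs [23]. Let $q_0=0,q_1,\dots,q_n=n\omega$ minimize, with these end points, the action

$$\sum_{j<n}\Big[\tfrac12|q_{j+1}-q_j|^2+\mathcal V(q_j)\Big].$$

Up to boundary terms, the summand may be replaced by

$$\mathcal A(q,\hat q)=\tfrac12|\hat q-q|^2+\mathcal V(q)+S(q)-S(\hat q).$$

This function has Hessian $DT>0$ in $q$, and its full gradient vanishes on the set $\hat q=T(q)$, where it is therefore constant. Writing $q_j=q_*(s_j)$, we see that $\mathcal A(q_j,q_{j+1})-\min\mathcal A$ is comparable to $|s_{j+1}-s_j-\omega|^2$.

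Comparison with evenly spaced $s_j$ gives $\sum_j|s_{j+1}-s_j-\omega|^2\le C/n$. Thus $s_j=j\omega+O(n^{-1/4})$ for $j\le\sqrt n$.

Define $y_n(s)=(q_j-j\omega,\ q_j-q_{j-1})$, where $1\le j\le\sqrt n$ is chosen so that $j\omega$ is nearest to $s$ on $\mathbb T^m$. These step functions converge uniformly to the periodic part of $x_*$. For all large $n$, the descent started from the projection of $y_n$ therefore converges. No continuation from the integrable limit is needed.

### D. A resonant circle

The exceptional set in Theorem 2(b) cannot be removed. Consider the symplectic map

$$(\theta,I,z)\mapsto\big(\theta+\omega+I,\ I,\ e^{i(\vartheta+|z|^2)}z\big),\qquad z\in\mathbb C,$$

and its circle $x_*=(s,0,0)$. For a dense $G_\delta$ set of $\vartheta$ there are infinitely many $k$ with $k\omega-\vartheta=\delta_k$ modulo $2\pi$ and $0<\delta_k<e^{-k^2}$.

The circles $(s,0,\sqrt{\delta_k}\,e^{iks})$ are then invariant with shift $\omega$, and they tend to $x_*$ in every $H_r$. No method that leaves exact tori at rest can attract a whole neighborhood to $x_*$. The monotone family $f\circ\Phi^t$ moves $\vartheta$ at unit speed, so its exceptional parameters form a residual set, although one of dimension zero.

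## VI. Summary

We have replaced the Newton descent equation, which can be unsolvable arbitrarily near a KAM circle, by a flow that converges to every resolvable analytic torus from guesses close to it in mean square. Its discrete form converges with any order below two. The algorithm uses only $f$, $Df$ and a lower bound $r$ on the width of analyticity.

Resolvability is a lower bound at the exact torus, whereas a KAM step needs an approximate inverse near it. This difference is what allows nonuniformly hyperbolic and nonreducible tori to be treated, and frequencies beyond the Brjuno class.

The theorems locate tori that exist, and do not assert that they persist under perturbation. Convergence from arbitrary guesses relies on restarts, and we give no bound on their number or on the radius $\delta$. Phase-locked tori and nonanalytic critical tori are not covered. Where a reducing frame is available, the methods of Refs. [2–6] remain cheaper per step.
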